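\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repsod}{Proposition \ref{prop:sod}}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
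\newcommand{\cT}{\mathcal T}\newcommand{\PP}{\mathbb P}
\newcommand{\cRHom}{R\mathcal Hom}\newcommand{\ph}{\varphi}

\begin{document}
\title{Non-commutative curves of global dimension less than $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a connected non-commutative smooth projective variety with no exceptional objects and a Bridgeland stability condition of global dimension less than $\frac53$ is glued from curves along a Dynkin diagram of type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$. This extends a theorem of Sung for dimension less than $\frac65$. The Kuznetsov component of a cubic threefold shows that the bound $\frac53$ is optimal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A Bridgeland stability condition $\sigma$ gives a triangulated category a real-valued dimension, the \emph{global dimension} $\gldim(\sigma)$. It is the supremum of the differences of phases $\ph(B)-\ph(A)$ over semistable objects with $\Hom(A,B)\ne0$. One would like to know which categories occur when this number is small.

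Below $1$, the answer is given by Dynkin quivers \cite{KOT,Qiu}. Sung \cite[Theorem 5.1]{Sung} showed that a connected admissible subcategory of the derived category of a smooth projective variety, with no exceptional objects and of dimension less than $\frac65$, is the derived category of a curve. He asked whether $\frac65$ can be raised to $\frac43$. In this article we carry the classification up to $\frac53$, the first value at which there is such a category that is not built from curves.

\subsection{Summary of results}
The field $k$ is algebraically closed of characteristic $0$, and we keep the terminology of \cite{Sung}. A \emph{geometric non-commutative scheme} is an admissible subcategory $\cD\subset D^b(X)$ with $X$ smooth and projective. It is \emph{connected} if it is nonzero and has no non-trivial completely orthogonal decomposition, and \emph{non-rational} if it has no exceptional objects. We write $\Stab_{\mathcal N,d}(\cD)$ for the set of numerical stability conditions whose central charge has discrete image. Like \cite[Theorem 4.3]{Sung}, we use the moduli spaces of \cite[Theorem 21.24]{BLMNPS}. Accordingly, stability conditions are meant in the sense of \cite{BLMNPS} over $k$, which includes openness and boundedness of semistability.

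For a smooth projective curve $C$ and an acyclic quiver $Q$, let $D^b(C)\otimes Q$ be the derived category of representations of $Q$ in $\operatorname{Coh}(C)$. For a double cover $f\colon C'\to C$ of smooth projective curves, possibly ramified, let $\cB(f)$ be the derived category of triples $(F',F,f_*F'\to F)$ with $F'\in\operatorname{Coh}(C')$ and $F\in\operatorname{Coh}(C)$. All curves are connected.

\begin{repmain}
Let $\cD$ be a connected, non-rational, geometric non-commutative scheme with $\inf_{\sigma\in\Stab_{\mathcal N,d}(\cD)}\gldim(\sigma)<\frac53$. Then there is a smooth projective curve $C$ of genus at least $1$ such that either
\begin{enumerate}
\item $\cD\simeq D^b(C)\otimes A_n$ with $1\le n\le4$, or
\item $\cD\simeq\cB(f)$ for a double cover $f\colon C'\to C$.
\end{enumerate}
The infimum is at least $2-\frac2{n+1}$ in case (1) and at least $\frac32$ in case (2).
\end{repmain}

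The diagrams that appear are exactly the Dynkin diagrams of Coxeter number $h\le5$, and the lower bound is $2-\frac2h$. The theorem fails at $\frac53$ (Remark~\ref{rem:sharp}).

The main new tool is Proposition~\ref{prop:orth}. In the absence of exceptional objects, it says that a moduli space of semistable objects gives a semi-orthogonal decomposition, and that $\sigma$ restricts to both components. It yields the following first step, valid up to dimension $2$.

\begin{repsod}
Let $\cD$ be a non-rational, geometric non-commutative scheme, and let $\sigma\in\Stab_{\mathcal N,d}(\cD)$ satisfy $\gldim(\sigma)<2$. Then $\cD$ has a semi-orthogonal decomposition such that $\sigma$ restricts to each component, and each component either is the derived category of a curve of positive genus, or has numerical Grothendieck group of rank $2$ with negative definite Euler form. The second kind occurs only if $\gldim(\sigma)\ge\frac53$.
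\end{repsod}

Two questions are not settled here. We do not construct stability conditions on the listed categories, so we do not prove that the infimum always equals $2-\frac2h$. Nor do we determine how the components can be glued when $\frac53\le\gldim(\sigma)<2$.

\subsection{Related works}
From \cite{Sung} we use the weak Mukai lemma and the construction of a curve from an object with one-dimensional $\Ext^1$. Stability conditions on $D^b(C)\otimes A_2$ are studied in \cite{MRR}. The global dimension of orbifold curves is studied in \cite{BGR}, and that of varieties in \cite{WZ}.

Section~\ref{sec:orth} draws on the treatment of families in \cite{AP}, on Langton's elementary modifications \cite{Langton}, and on the link between semistability and orthogonality found in \cite{Faltings,CB}. Its divisibility argument is analogous to the regularity lemma of \cite{IQS}. Section~\ref{sec:curve} uses the local-to-global principle for convexity of Tietze and Nakajima. Its use of extensions in a lattice of rank $2$, and of the canonical class of moduli spaces, is modelled on \cite{LLPZ}. The periodicity in Lemma~\ref{lem:pair} is that of a spherical functor \cite{HS}.

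\subsection{Organization}
Section~\ref{sec:stable} collects facts on semistable objects and their families. Section~\ref{sec:orth} constructs semi-orthogonal decompositions, and Section~\ref{sec:curve} proves Proposition~\ref{prop:sod}. Section~\ref{sec:glue} determines how curves can be glued. Section~\ref{sec:main} deduces the main theorem.

\section{Stable objects and families over curves}\label{sec:stable}
From now on $\cD$ is a non-rational, geometric non-commutative scheme with Serre functor $S$, and $\sigma=(\cP,Z)\in\Stab_{\mathcal N,d}(\cD)$ satisfies
\[
\gldim(\sigma)\le2-\delta,\qquad 0<\delta\le1.
\]
We write $K(\cD)$ for the numerical Grothendieck group and put $q(v)=-\chi(v,v)$. The \emph{mass} of an object is the sum of $|Z|$ over its Harder--Narasimhan (HN) factors. Orthogonals are taken with respect to $\RHom$. Derived duality on $X$ shows that $\cD^{op}$ satisfies the same hypotheses, so each statement has a dual.

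The semistable objects of a given class and phase form a stack of finite type with a proper good moduli space. A family of them over an affine curve extends to a projective curve after a finite cover \cite[Lemma 21.22, Theorem 21.24]{BLMNPS}. These stacks are smooth, because $\Ext^2(E,E)=0$ for semistable $E$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $A,B$ are semistable and $0<\ph(A)-\ph(B)<\delta$, then $\RHom(A,B)$ is concentrated in degree $1$.
\item If $E$ is semistable with stable factors $E_i$, then $\chi(E_i,E_j)\le0$ for all $i,j$. In particular $q(E)\ge\sum q(E_i)\ge0$.
\item If $E$ has HN factors $E_i$, then $\ext^1(E,E)\ge\sum\ext^1(E_i,E_i)$.
\item If $\ext^1(E,E)=1$, then $E$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the definition of $\gldim$, and (2) and (3) come from \cite[Lemmas 2.3 and 2.4]{Sung} and their proofs. In (4), parts (2) and (3) show that $E$ is semistable with $q(E)=0$ and $\hom(E,E)=1$. Non-isomorphic stable factors of $E$ then have no extensions between them. So all factors are isomorphic, and $\hom(E,E)=1$ leaves room for only one.
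\end{proof}

\begin{lemma}\label{lem:mass}
Let $A\to E\to B$ be a non-split triangle with $A,B$ semistable and $0<\ph(B)-\ph(A)<1$. Then the mass of $E$ is less than $|Z(A)|+|Z(B)|$.
\end{lemma}
\begin{proof}
The HN factors of $E$ have charges $a_iZ(A)+b_iZ(B)$, with $a_i,b_i\ge0$ and $\sum a_i=\sum b_i=1$. This gives the weak inequality. If equality holds, the first factor has the phase and charge of $B$. Its map to $B$ has a kernel of phase $\ph(B)$ contained in $A$. Hence this map is an isomorphism, and the triangle splits.
\end{proof}

Call $\theta\in\mathbb R$ \emph{rational} if the \emph{$\theta$-rank} $\operatorname{Im}(e^{-i\pi\theta}Z)$ has discrete image. Such $\theta$ are dense, and for them the heart $\cA_\theta=\cP(\theta,\theta+1]$ is noetherian \cite[Proposition 5.0.1]{AP}. We call the objects of $\cP(\theta+1)$ \emph{torsion} and those of $\cP(\theta,\theta+1)$ \emph{torsion-free}. A \emph{family} over a smooth projective curve $\Gamma$ is an object $\cE\in D^b(X\times\Gamma)$ whose derived fibres $\cE_s$ lie in $\cD$. We write $R\Gamma(\cE)\in\cD$ for its direct image, and $\cRHom$ for Hom complexes relative to the base.

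\begin{lemma}\label{lem:family}
Let $\theta$ be rational, let $\cE$ be a family with torsion-free fibres, and let $t\in\Gamma$. Put $E=\cE_t$ and $W_n=R\Gamma(\cE(nt))$.
\begin{enumerate}
\item If all fibres lie in $\cP[a,b]$, then $W_n\in\cP[a-1,b]$, and likewise for open intervals. So $W_n$ has only two cohomology objects $H^0_n,H^1_n\in\cA_\theta$, and there are exact sequences
\[
0\to H^0_{n-1}\to H^0_n\to E\to H^1_{n-1}\to H^1_n\to0.
\]
\item We have $H^0_n=0$ for $n\ll0$ and $H^1_n=0$ for $n\gg0$. If $T$ is torsion, then $\Hom(T,W_n[1])=0$ for $n\ll0$.
\item Let $n_0$ be least with $H^0_{n_0}\ne0$. If the general fibre is not isomorphic to $E$, then $H^0_{n_0}$ is a proper subobject of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be semistable. If $\ph(T)>b$, the fibres of $\cRHom(T,\cE)$ lie in degrees $\ge1$, so $\Hom(T,W_n)=0$. If $\ph(T)<a-1$, those of $\cRHom(\cE,T)$ lie in degrees $\ge2$, so $\Hom(W_n,T)=0$ by duality on $\Gamma$. This proves (1).

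As $n\to-\infty$ the objects $H^0_n$ stabilize to some $H$, because nonzero subobjects of $E$ have positive $\theta$-rank. The sheaf $\mathcal Hom(H,\cE)$ is locally free, so $\Hom(H,W_n)=H^0(\mathcal Hom(H,\cE)(nt))=0$ for $n\ll0$. Thus $H=0$. As $n\to\infty$ the $H^1_n$ stabilize to some $H'$ by noetherianity. Here $\Hom(W_n[1],H')=H^0(\mathcal Hom(\cE,H')\otimes\omega_\Gamma(-nt))=0$ for $n\gg0$, so $H'=0$. The last claim of (2) holds because $\cRHom(T,\cE)$ has fibres in degrees $\ge1$, so that $\mathcal Ext^1(T,\cE)$ is locally free.

Finally, if $H^0_{n_0}=E$, we get a map $E\boxtimes\cO\to\cE(n_0t)$ which is an isomorphism at $t$, and hence near $t$.
\end{proof}

\section{Orthogonal complements of moduli spaces}\label{sec:orth}
We call a class $\cS\subset\cP(\psi)$ \emph{closed} if it is closed under direct sums and consists of the objects in a union of connected components of the moduli stacks. The class $\cS=0$ is allowed. In this section we prove the following.

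\begin{prop}\label{prop:orth}
Let $\cS\subset\cP(\psi)$ be closed, and put $\cR=\cS^\perp$ and $\cL={}^\perp\cR$.
\begin{enumerate}
\item For every rational $\theta$, we have $\cL={}^\perp(\cR\cap\cP(\theta))$ and $\cR=(\cL\cap\cP(\theta))^\perp$.
\item Both $\cR$ and $\cL$ contain the HN factors of their objects, and their semistable objects of any given phase form a closed class.
\item There is a semi-orthogonal decomposition $\cD=\langle\cR,\cL\rangle$.
\end{enumerate}
\end{prop}

Thus $\cR$ and $\cL$, with the restrictions of $\sigma$, again satisfy our hypotheses with the same $\delta$.

\subsection{Modifications in the orthogonal complement}
\begin{lemma}\label{lem:trunc}
For $\theta\in(\psi-\delta,\psi)$, the class $\cR\cap\cP(\theta)$ is closed, and the truncations $E\mapsto E_{>\theta}$ and $E\mapsto E_{\ge\theta}$ preserve $\cR$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(1), the class $\cR\cap\cP(\theta)$ is cut out by the numerical condition $\chi(\cS,-)=0$. For $P\in\cS$ and $E\in\cR$ we have $\Ext^i(P,E_{\le\theta})=\Ext^{i+1}(P,E_{>\theta})$. The left side vanishes for $i\le0$ and the right side for $i\ge1$. The other truncation is treated in the same way.
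\end{proof}

For the rest of this subsection, fix a rational $\theta\in(\psi-\delta,\psi)$. Every $P\in\cS$ lies in $\cA_\theta$ and satisfies $\Ext^{\ge2}(P,\cA_\theta)=0$. Moreover $\Ext^1(P,T)=0$ for torsion $T$.

\begin{lemma}\label{lem:complete}
Every nonzero torsion-free $E\in\cR$ is a fibre $\cE_t$ of a family whose fibres are all torsion-free and in $\cR$, and whose general fibre is not isomorphic to $E$.
\end{lemma}
\begin{proof}
\emph{Step 1: a family, without the condition that all fibres lie in $\cR$.}
Let $E_1\subset E$ be stable of maximal phase. Since $\Ext^1(E_1,E_1)\ne0$ and the moduli stack is smooth, $E_1$ is the fibre at some $t\in\Gamma$ of a non-constant family $\cE_1$ of semistable objects. The fibres of $\cRHom(E/E_1,\cE_1)$ lie in degrees $0$ and $1$. So, after twisting $\cE_1$ by an ample line bundle, the extension class of $E$ lifts to $\Ext^1((E/E_1)\boxtimes\cO,\cE_1)$. This gives a family $\cE$ with torsion-free fibres and $\cE_t=E$, in which the stable factors vary.

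For $U\in\cS$, the complex $\cRHom(U,\cE)$ has fibres in degrees $0,1$ and vanishes at $t$. Hence it equals $Q(U)[-1]$, where $Q(U)$ is a module of finite length $-\chi(U,R\Gamma(\cE))$ over $R=\cO(\Gamma\setminus t)$. Let $P\in\cS$ be a direct sum of objects whose classes span those of $\cS$, and let $\ell$ be the length of $Q(P)$. If $\ell=0$, then all $Q(U)$ vanish and we are done. So it suffices to lower $\ell$, when it is positive, by changing one fibre away from $t$.

\emph{Step 2: a nonzero element of $R$ kills $Q(U)$ for all iterated extensions $U$ of copies of $P$.}
Choose $0\ne r\in R$ vanishing on the support of $Q(P)$. An iterated extension of $n$ copies of $P$ lies in the connected component $\mathfrak M$ of the moduli stack that contains $P^{\oplus n}$. The spaces $Q(U)$ form a vector bundle of rank $n\ell$ on $\mathfrak M$, on which $r$ acts. Functions on $\mathfrak M$ are constant, so the characteristic polynomial of $r$ is constant. Thus $r$ is nilpotent.

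The image of $r^j$ is a coherent sheaf on the smooth connected stack $\mathfrak M$, so its rank is the Euler characteristic of its derived fibre at $P^{\oplus n}$. The cohomology groups of that fibre are representations of $GL_n$ on which the scalars act with weight $-1$. Taking determinants shows that their dimensions are divisible by $n$. So the rank of $r^j$ drops by at least $n$ at each step until it is zero, and $r^\ell=0$.

\emph{Step 3: some fibre has a subobject $Y$ with $\chi(P,Y)>0$.}
Let $\mathfrak a\subset R$ be the common annihilator of the modules $Q(U)$ in Step 2. It is a nonzero proper ideal, so there are $s\in\Gamma\setminus t$ and $a\in R\setminus\mathfrak a$ with $\mathfrak m_sa\subset\mathfrak a$. The $\mathfrak m_s$-torsion of $Q(U)$ is $\Hom(U,\cE_s)$. Hence $H(U)=aQ(U)$ is a nonzero additive subfunctor of $\Hom(-,\cE_s)$ on iterated extensions of $P$. Since $Q$ is exact, $H(U')\to H(U)$ is onto for every extension $0\to U\to U'\to P\to0$.

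Let $Y\subset\cE_s$ be the sum of the images of all maps in $H$. By noetherianity it is the image of a single $u\in H(U)$. The map $\Ext^1(P,U)\to\Ext^1(P,Y)$ is onto, since $\Ext^2(P,\ker u)=0$. It is also zero, since $u$ extends to every $U'$ as a map into $Y$. So $\Ext^1(P,Y)=0$, while $\Hom(P,Y)\ne0$.

\emph{Step 4: the modification.}
Enlarge $Y$ by the torsion of $\cE_s/Y$, which does not decrease $\chi(P,Y)$. Define $\cE'$ by the triangle $\cE'\to\cE\to(\cE_s/Y)\boxtimes\cO_s$. Its fibre at $s$ is an extension of $Y$ by $\cE_s/Y$, and so is torsion-free. As $\chi(P,\cE_s)=0$, the new length is $\ell-\chi(P,Y)<\ell$.
\end{proof}

Call a nonzero torsion-free $E\in\cR$ \emph{minimal} if all its proper quotients in $\cR\cap\cA_\theta$ are torsion. By induction on the $\theta$-rank, $\cR$ is generated by its minimal objects and its torsion objects.

\begin{lemma}\label{lem:modify}
Let $E\in\cR$ be minimal and let $\epsilon>0$. There are inclusions $E^-\subset E\subset E^+$ in $\cR\cap\cA_\theta$, with torsion quotients, such that $E^-\in\cP(\theta,\theta+\epsilon)$ and $E^+\in\cP(\theta+1-\epsilon,\theta+1)$. In particular $\cR$ is generated by its semistable objects with phases in $[\theta,\theta+\epsilon)$.
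\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:family} to the family of Lemma~\ref{lem:complete}. All $H^i_n$ lie in $\cR$. The object $H^0_{n_0}$ is a proper nonzero subobject of $E$, so it is minimal and $T=E/H^0_{n_0}$ is a nonzero torsion subobject of $H^1_{n_0-1}$. For $n<n_0$ we have $W_n[1]=H^1_n$ and exact sequences $0\to E\to H^1_{n-1}\to H^1_n\to0$. If $\Ext^1(T,E)$ were zero, $T$ would lift to all these $H^1_n$, contrary to Lemma~\ref{lem:family}(2). So some simple object of $\cR\cap\cP(\theta+1)$ has a non-split extension by $E$. This extension is torsion-free, and hence minimal.

Iterating, we obtain infinite descending and ascending chains of minimal objects of the same $\theta$-rank. Since $Z$ is discrete, the phases of their charges tend to $\theta$ and $\theta+1$ respectively. For small $\epsilon$, truncation at $\theta+\epsilon$ and at $\theta+1-\epsilon$ preserves $\cR$. So a minimal object has all its HN factors on one side of each of these two phases, and the lemma follows.
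\end{proof}

\subsection{The semi-orthogonal decomposition}
\begin{proof}[Proof of Proposition~\ref{prop:orth}]
Let $\theta\in(\psi-\delta,\psi)$ be rational and put $\cS'=\cR\cap\cP(\theta)$. By the dual of Lemma~\ref{lem:modify}, the category ${}^\perp\cS'$ is generated by semistable objects $A$ with $\theta+\frac\delta3<\ph(A)<\theta+\frac{2\delta}3$. Let $E\in\cR$ be minimal, and take $E^\pm$ with $\epsilon<\frac\delta3$. Then
\[
\RHom(A,E^-)=\RHom(A,E)=\RHom(A,E^+).
\]
By Lemma~\ref{lem:basic}(1), the first complex lies in degree $1$ and the last in degree $0$. So all three vanish, and ${}^\perp\cS'=\cL$.

Now apply the dual statement to the closed class $\cS'$. It gives $(\cL\cap\cP(\psi'))^\perp=\cL^\perp=\cR$ for all rational $\psi'\in(\theta,\theta+\delta)$. Alternating the two statements, we reach every rational phase. This proves (1). Part (2) then follows from Lemma~\ref{lem:trunc} and its dual.

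For (3), say that $E\in\cD$ is \emph{$\theta$-reduced} if $\Hom(\cL\cap\cP(>\theta),E)=0$. Every object is $\theta$-reduced for $\theta\gg0$. Let $E$ be $\theta$-reduced with $\theta$ rational. Put $\epsilon=\frac\delta3$, and choose rational $\theta'\in(\theta-\epsilon,\theta-\frac\epsilon2)$ and $\psi'\in(\theta-1,\theta-1+\epsilon)$. We construct a map $Y\to E$, with $Y\in\cL\cap\cP(\theta',\theta]$, whose cone is $\theta'$-reduced.

Let $A\in\cL\cap\cP(\psi')$ be a direct sum of objects whose classes span those of $\cL\cap\cP(\psi')$. By (1) and Lemma~\ref{lem:basic}(1), the function $\hom(A,-)$ is additive on $\cL\cap\cP(\theta',\theta]$ and positive on its nonzero objects. The functor $\Hom(-,E)$ is left exact on the noetherian category $\cL\cap\cP(\theta-1,\theta]$. Call a map $Y\to E$ \emph{injective} if it kills no nonzero subobject of $Y$ in this category. In that case $\hom(A,Y)\le\hom(A,E)$. So we may choose an injective map with $Y\in\cL\cap\cP(\theta',\theta]$ and $\hom(A,Y)$ maximal. Let $E'$ be its cone.

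Let $B\in\cL$ be semistable with $\ph(B)>\theta'$. If $\ph(B)>\theta$, then $\Hom(B,E)=0$ and $\Hom(B[-1],Y)$ injects into $\Hom(B[-1],E)$, so $\Hom(B,E')=0$. If $\ph(B)\le\theta$, a map $b\colon B\to E'$ gives an extension $Y\to Y'\to B$ and a map $Y'\to E$ extending $Y\to E$. Let $B'\subset Y'$ be a maximal subobject killed by this map. Then $Y'/B'\to E$ is injective and $Y\subset Y'/B'$, so $Y=Y'/B'$ by maximality. Hence $B'\cong B$ and $b=0$. Thus $E'$ is $\theta'$-reduced.

Starting from any $E$ and repeating, we get triangles $L\to E\to E'$ with $L\in\cL\cap\cP(>\theta)$ and $E'$ being $\theta$-reduced, where $\theta\to-\infty$. Once $\theta<\ph^-(E)-2$, the object $A$ of the next step satisfies $\Hom(A,E)=\Hom(A,L[1])=0$ by the bound on $\gldim(\sigma)$. From then on $Y=0$ at every step, so $E'\in\cL^\perp=\cR$.
\end{proof}

A \emph{curve in $\cD$} is the image $\cC$ of a fully faithful Fourier--Mukai functor $D^b(C)\to\cD$, where $C$ is a smooth projective curve. Its genus is positive because $\cD$ is non-rational. We identify $\cC$ with $D^b(C)$ and write $p=[\cO_x]$.

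\begin{corollary}\label{cor:curve}
If $\cC$ is a curve in $\cD$, then $\sigma$ restricts to $\cC$ and to $\cC^\perp$. On $\cC$ it is slope stability, up to the action of $\widetilde{GL}{}_2^+(\mathbb R)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:basic}(4) and openness, the $\cO_x$ are stable of a common phase $\psi$. Let $\cS$ be the closed class of objects of $\cP(\psi)$ with class in $\mathbb Np$. If $0\ne E\in\cS$, its right projection to $\cC$ has nonzero class, so $\RHom(\cO_x,E)\ne0$ for some $x$. This complex lies in degrees $0,1$ and has Euler characteristic zero, so $\cO_x\subset E$. By induction, $\cS$ consists of the torsion sheaves on $C$. Hence $\cS^\perp=\cC^\perp$, and Proposition~\ref{prop:orth} applies. The last claim holds because the numerical stability conditions on $D^b(C)$ form a single orbit \cite[Theorem 2.7]{Macri}.
\end{proof}

\section{Global dimension bounds and the existence of curves}\label{sec:curve}
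The aim of this section is the following statement.

\begin{prop}\label{prop:sod}
The category $\cD$ has a semi-orthogonal decomposition such that $\sigma$ restricts to each component, and each component either is a curve, or has numerical Grothendieck group of rank $2$ with negative definite Euler form. The second kind occurs only if $\gldim(\sigma)\ge\frac53$.
\end{prop}

\subsection{Reduction to rank two}
Suppose that $A,B$ are nonzero and semistable, with $0<\ph(A)-\ph(B)<\delta$ and $\chi(A,B)=0$. The components containing the objects $A^{\oplus n}$ form a closed class $\cS$ with $B\in\cS^\perp$. So Proposition~\ref{prop:orth} splits $\cD$ into two components of smaller numerical rank. By induction, we may assume in this section that $\cD\ne0$ and
\begin{equation}\label{eq:strict}
\chi(A,B)<0\quad\text{for nonzero semistable $A,B$ with }0<\ph(A)-\ph(B)<\delta.
\end{equation}

\begin{lemma}\label{lem:ranktwo}
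The group $K(\cD)$ has rank $2$, the map $Z$ is injective, and every nonzero class has a positive multiple represented by a semistable object.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:orth}(1) with $\cS=0$ shows that every rational phase occurs. Hence $V=Z(K(\cD))\otimes\mathbb Q$ has dimension $2$, and every ray in $V$ contains the charge of a semistable object.

Let $A,B$ be semistable with phases in an interval $I$ of length less than $\delta$. Since $Z$ is discrete, there is an object of least mass in $\cP(I)$ with class $[A]+[B]$. If it had two HN factors, \eqref{eq:strict} and Lemma~\ref{lem:mass} would let us replace them by an extension of smaller mass. So $[A]+[B]$ is a semistable class.

Fix a semistable object $F$. For $0\ne z\in V$ put
\[
w(z)=\sup\{\chi(F,E)/r: E\text{ semistable},\ Z(E)=rz,\ r>0\}.
\]
This function is positively homogeneous, and $w(z+z')\ge w(z)+w(z')$ when the angle between $z$ and $z'$ is less than $\pi\delta$. If it were infinite on one ray, it would therefore be infinite on all. But $w\le0$ on the rays just below that of $Z(F)$, so $w$ is finite.

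Along a line missing the origin, $w$ is concave on all sufficiently short pieces of any segment, and so is concave. Hence the inequality holds for all linearly independent $z,z'$. From $w(z')\ge w(z'+z)+w(-z)\ge w(z')+w(z)+w(-z)$ we get $w(z)+w(-z)\le0$. Comparing $E$ with $E[1]$, we conclude that $w$ is odd, hence linear, and that $\chi(F,E)=w(Z(E))$ for all semistable $E$. So $\chi(F,-)$ vanishes on $\ker Z$ for every $F$, and $\ker Z=0$.
\end{proof}

If some object has $\ext^1(E,E)=1$, then $\cD$ contains a curve $\cC$ by \cite[Proposition 4.1]{Sung}. By Lemma~\ref{lem:ranktwo} we have $K(\cC^\perp)=0$. Since $\sigma$ restricts to $\cC^\perp$, this gives $\cD=\cC$.

We therefore assume that there is no such object. Then $q>0$ on nonzero semistable objects, so $q$ is positive definite. Let $m\ge1$ be its least value on them, and call a semistable object \emph{short} if $q=m$. By Lemma~\ref{lem:basic}, short objects are stable, and they are exactly the objects with $\ext^1=m+1$. Hence the functor $\tau=S[-1]$ preserves them.

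The identity $\chi(x,\tau y)=-\chi(y,x)$ shows that $\tau$ acts on the lattice $(K(\cD),q)$ as a non-trivial rotation. If $P$ is short, then $\Hom(P,\tau P)$ and $\Ext^1(P,\tau P)$ are nonzero, so $0\le\ph(\tau P)-\ph(P)\le1-\delta$. We now use the action of $\widetilde{GL}{}_2^+(\mathbb R)$ to arrange that $|Z|^2=q/m$. This preserves semistability, the order of phases, and the average growth of $\ph(\tau^nP)$. Then $\tau$ raises the phases of short objects by a constant
\begin{equation}\label{eq:gamma}
\gamma\in\{\tfrac13,\tfrac12,\tfrac23\},\qquad\gamma\le1-\delta.
\end{equation}
Every nonzero object now has mass at least $1$, so \emph{a nonzero object of mass less than $2$ is stable}. It remains to exclude $\gamma=\frac13$ and $\gamma=\frac12$.

\subsection{Rational curves in the moduli space of short objects}
Let $M$ be a connected component of the moduli space of short objects of class $v$. It is smooth and proper of dimension $m+1$. A non-constant map $\Gamma\to M$ from a smooth projective curve comes from a family $\cE$, by Tsen's theorem. Put
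\[
a=[R\Gamma(\cE)],\qquad\eta(\Gamma)=-\operatorname{Im}\bigl(Z(a)/Z(v)\bigr).
\]
By the positivity lemma \cite[Lemma 3.3]{BM}, \cite[Theorem 21.25]{BLMNPS}, the function $\eta$ is the degree of a real divisor class on $M$ that is positive on every curve. A smooth proper algebraic space with such a class is projective \cite{VP}.

\begin{lemma}\label{lem:degree}
\begin{enumerate}
\item If the class of $\cE_s$ in $K_0(\cD)$ is the same for all general $s$, as it is when $\Gamma=\PP^1$, then $-K_M\cdot\Gamma=2m\cot(\pi\gamma/2)\,\eta(\Gamma)>0$.
\item If $\Gamma=\PP^1$, then $\eta(\Gamma)\ge\sqrt3/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the determinant of the complex on $\Gamma\times\Gamma$ with fibres $\RHom(\cE_s,\cE_{s'})$. By the seesaw theorem it is an exterior product of line bundles. Its degree on the diagonal is $K_M\cdot\Gamma$. By Riemann--Roch, its degrees on the two factors add up to $\chi(v,a)-\chi(a,v)$. So $-K_M\cdot\Gamma=\chi(a,v)-\chi(v,a)$, which is a fixed multiple of $-\operatorname{Im}(Z(a)/Z(v))$. To find the multiple, substitute $a=\tau^{-1}v$. The two expressions become $2m(1+\cos\pi\gamma)$ and $\sin\pi\gamma$.

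(2) Rotate so that $Z(v)=1$ and the fibres have phase $0$. Apply Lemma~\ref{lem:family} with $\theta=-\frac12$, which is rational because $q$ is integral. Then $H^0_n\in\cP(-\frac12,0]$ and $H^1_n\in\cP[0,\frac12]$, and both have $|\operatorname{Im}Z|\le\eta$. The images $I_n\subset E$ of the $H^0_n$ increase with $n$, since $\cO(1)$ has a section that is nonzero at $t$. The first nonzero $H^0$ is $I_{n_0}\ne E$. So the last nonzero $H^1$ is $E/I_n$ for some $n\ge n_0$. One of these two objects therefore has $\operatorname{Re}Z\le\frac12$. The charges of its HN factors lie in one quadrant and have length at least $1$. Hence $1\le\frac14+\eta^2$.
\end{proof}

\begin{lemma}\label{lem:notnef}
If $\gamma\in\{\frac13,\frac12\}$, then $K_M$ is not nef for some choice of $v$ and $M$.
\end{lemma}
\begin{proof}
Let $P,P'$ be short of class $v$ and phase $0$, with $Z(v)=1$. Then
\[
\hom(P,\tau P')=\ext^1(P',P)=m+\hom(P',P).
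\]
By Lemma~\ref{lem:mass}, the cone $N$ of a nonzero map $P\to\tau P'$ is stable. A pencil of such maps gives a family $\mathcal N=\operatorname{Cone}(P\boxtimes\cO(-1)\to\tau P'\boxtimes\cO)$ over $\PP^1$. It is non-constant, because $R\Gamma(\mathcal N)=\tau P'$. If $\gamma=\frac13$, its fibres are short, so we take $P=P'$ and apply Lemma~\ref{lem:degree}(1). From now on let $\gamma=\frac12$, so that $N$ has charge $i-1$ and phase $\frac34$.

Suppose first that we can choose $P,P'$ with $\hom(P,\tau P')\ge2$ and $P\not\cong\tau^2P'[-1]$. Then $\hom(P,\tau^2P')=m$ and $\hom(\tau P',\tau^2P')=m+1$. Composition with the pencil is thus a map $\cO^{m+1}\to\cO(1)^m$, and its kernel contains a subbundle $\cO(-e)$ with $e\ge0$. This gives a map $\mathcal N\to\tau^2P'\boxtimes\cO(e)$ that is nonzero on every fibre. Let $\mathcal W$ be its cone.

A fibre $W$ of $\mathcal W$ lies in a non-split triangle $\tau^2P'\to W\to N[1]$. So $Z(W)=-i$ and $W\in\cP[1,\frac74]$. It follows that the charge of its last HN factor lies in the triangle with vertices $0,-1,-i$. Having length at least $1$, this charge is $-1$ or $-i$, and Lemma~\ref{lem:mass} excludes $-1$. Hence $W$ is semistable, and so short. Since $Z(R\Gamma(\mathcal W))=-i-(e+1)$, the family $\mathcal W$ is non-constant, and Lemma~\ref{lem:degree}(1) applies.

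If no such choice exists, then $m=1$ and $\tau^2P\cong P[1]$ for all $P\in M$. The pairs $(P,P\to\tau P)$ form a $\PP^1$-bundle $Y$ over the surface $M$. Taking cones maps $Y$ to the moduli space $M'$ of class $\tau v-v$, which is a smooth threefold. The natural map
\[
\Ext^1(N,N)\to\Ext^1(\tau P,P[1])=\Hom(P[1],\tau^2P)^*=k
\]
is onto, because $\Ext^2(N,\tau P)=\Hom(P[1],N)^*=0$ and $\Ext^2(P,P)=0$. It kills the tangent vectors coming from $Y$. By generic smoothness, the image of $Y$ has dimension at most $2$, and it is covered by the images of the rational curves $Y_P$.

If this image is rational, let $\Sigma$ be a resolution of it and let $\Gamma$ be a general curve in $M$. Otherwise the image is birationally ruled over an irrational curve $B$, and we get a rational map $M\dashrightarrow B$. In that case let $\Gamma$ be the normalization of a component of a general fibre, and let $\Sigma=\PP^1$ be the corresponding ruling. In both cases $\Sigma$ is a rational curve or surface, and for general $P\in\Gamma$ the maps $Y_P\to M'$ lift to an algebraic family of maps $j_P\colon\PP^1\to\Sigma$.

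Since $\operatorname{Br}(\Sigma)=0$, the map $\Sigma\to M'$ comes from a family of objects. Its integral transform sends $j_{P*}\cO(e')$ to $\tau P$, for an integer $e'$ determined by numerical classes. As $K_0(\Sigma)$ equals its numerical quotient, the class of $\tau P$ in $K_0(\cD)$ is the same for all general $P\in\Gamma$. So is that of $P$, and Lemma~\ref{lem:degree}(1) gives $K_M\cdot\Gamma<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sod}]
By \eqref{eq:gamma}, it remains to derive a contradiction from $\gamma\le\frac12$. Take $M$ as in Lemma~\ref{lem:notnef}. By the cone theorem \cite{Mori}, it contains an extremal rational curve of anticanonical degree at most $m+2$. By Lemma~\ref{lem:degree}, every rational curve has degree at least $3m$ if $\gamma=\frac13$, and at least $\sqrt3\,m$ if $\gamma=\frac12$. So either $m=1$, or $m=2$ and $\gamma=\frac12$. In the second case all rational curves on the threefold $M$ have degree at least $4$. Then $M$ is Fano of Picard rank $1$ by \cite{Wis}, and $M\cong\PP^3$ by \cite{CMSB}.

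In both cases $M$ has a universal family $\cE$, since $\chi(v,v)=-1$ or $\operatorname{Br}(M)=0$. The complex on $M\times M$ with fibres $\RHom(P,P')$ is $\mathcal F[-1]$ for a sheaf $\mathcal F$. This sheaf is locally free of rank $m$ off the diagonal $\Delta$. Near $\Delta$ it is the cokernel of a map $\cO\to\cO^{m+1}$ given by equations of $\Delta$, because the Kodaira--Spencer map is an isomorphism.

Let $m=1$. Then $\mathcal F=I_\Delta\otimes L$ for a line bundle $L$ with $L|_\Delta=\omega_M^{-1}$. As $K_M$ is not nef, the surface $M$ contains a smooth rational curve $\Gamma$. The bidegree $(b,b')$ of $L$ on $\Gamma\times\Gamma$ satisfies $b+b'=\Gamma^2+2$. Put $A=R\Gamma(\cE|_\Gamma(b-2))$. Using derived restriction,
\[
\chi(A,A)=\chi\bigl(\mathcal F|_{\Gamma\times\Gamma}(-b,b-2)\bigr)=(\Gamma^2+1)-\Gamma^2=1,
\]
where the two terms come from $L$ and $L\otimes\cO_\Delta$. This contradicts the positivity of $q$.

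Let $m=2$. The restriction $F$ of $\mathcal F$ to $\{P\}\times\PP^3$ is reflexive of rank $2$, and $\mathcal Ext^1(F,\cO)$ has length $1$. By \cite[Proposition 2.6, Corollary 2.4]{Hart}, we have $c_3(F)=1$ and $c_1c_2\equiv c_3\pmod2$. So $c_1(F)$ is odd, and for the class $a$ attached to a line, $\chi(v,a)=-c_1(F)-2$ is odd. On the other hand, a line has $\eta=1$, so $a=\tau^{-1}v+sv$ with $s\in\mathbb Q$. Then $\chi(v,a)=-2-2s$ and $q(a)=2+2s^2$. Both are integers, so $s\in\mathbb Z$ and $\chi(v,a)$ is even. This is a contradiction.
\end{proof}

\section{Gluing curves}\label{sec:glue}
In this section we assume $\delta>\frac13$. The \emph{graph} of a semi-orthogonal sequence of curves has an edge for each pair that is not completely orthogonal. We prove the following.

\begin{prop}\label{prop:glue}
A semi-orthogonal sequence of curves in $\cD$ with connected graph generates a category equivalent to $D^b(C)\otimes A_n$ with $n\le4$, or to $\cB(f)$ for a double cover $f$.
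\end{prop}

We use three standard facts. A semi-orthogonal decomposition is determined by its components and its gluing bimodule \cite[Section 4]{KL}. A curve of positive genus has no non-trivial admissible subcategory \cite{Okawa}. On an elliptic curve, every semistable object is taken to a torsion sheaf by some autoequivalence. By \emph{left} and \emph{right projection} we mean the left and right adjoint of an inclusion.

\subsection{Constraints from the Serre functor}
Let $\cT\subset\cD$ be admissible and put $\rho=S_\cT^{-1}[2]$. This functor takes curves in $\cT$ to curves. So, by Corollary~\ref{cor:curve}, it takes a nonzero semistable object $E$ of a curve to a semistable object. Since $\Hom(E,E)$ and $\Ext^1(E,E)$ are nonzero, Serre duality gives
\begin{equation}\label{eq:rho}
\ph(E)+\delta\le\ph(\rho E)\le\ph(E)+1.
\end{equation}
Fix a curve $\cC\subset\cT$ of genus $g$, and let $\Pi\colon\cT\to\cC$ be the right projection. We identify $K(\cC)$ with $\mathbb Z^2$ by rank and degree.

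\begin{lemma}\label{lem:proj}
Let $\cC'\subset\cT$ be a curve and let $E\in\cC'$ be semistable. Then $\Pi E\in\cP[\ph(\rho E)-1,\ph(E)]$, and the left projection of $E$ to $\cC$ lies in $\cP[\ph(E),\ph(E)+1-\delta]$. The map $\Pi\colon K(\cC')\to K(\cC)$ has positive determinant unless $\RHom(\cC,\cC')=0$.
\end{lemma}
\begin{proof}
The first HN factor of $\Pi E$ has a nonzero map to $E$. If $A$ is the last one, Serre duality in $\cC$ and then in $\cT$ gives $\Hom(S_\cT^{-1}E,S_\cC^{-1}A)\ne0$. As $\ph(S_\cC^{-1}A)\le\ph(A)-1$, this gives the first claim. The second follows dually, using \eqref{eq:rho}.

The interval containing the phases of $\Pi E$ has length at most $1-\delta$. So if $\Pi$ kills a nonzero class, it kills all semistable objects of $\cC'$ of that slope. The left projection $\cC\to\cC'$ is then zero, by Proposition~\ref{prop:orth}(1) applied to $\cC'$ and $\cS=0$. Otherwise $\Pi$ is invertible over $\mathbb R$, and $Z(\Pi y)$ is never a negative multiple of $Z(y)$ for $y\ne0$. Hence $\Pi$ preserves orientation.
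\end{proof}

We call this determinant the \emph{weight} $\kappa(\cC,\cC')$. It is the determinant of the Euler pairing on $K(\cC)\times K(\cC')$, and so also that of the left projection $\cC\to\cC'$. Put $u_j=\Pi\rho^j\in\operatorname{End}K(\cC)$. Call a class \emph{effective} if it is the class of a nonzero sheaf.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item The classes $u_1p$ and $u_2p$ are not both effective.
\item If $\rk(u_1p)>0$, then $\ph(\rho^2\cO_x)<\ph(\cO_x)+1$ and $\tr u_1>\sqrt{\det u_1}\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ph_j=\ph(\rho^j\cO_x)$ and normalize $\ph_0=0$, so that $\operatorname{Coh}(C)=\cC\cap\cP(-1,0]$. The phases of $\Pi\rho\cO_x$ lie in $[\ph_2-1,\ph_1]\subset(-\frac13,1]$. If $u_1p$ is effective, one of them is at most $0$, so $\ph_2\le1$. The inequality is strict if the rank is positive. The phases of $\Pi\rho^2\cO_x$ then lie in $[\ph_3-1,\ph_2]\subset(0,1]$, so $u_2p$ is not effective.

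In (2), Lemma~\ref{lem:proj} shows that $\det u_1\ge1$. It also shows that the action of $u_1$ on rays lifts to an increasing map $F$ of phases with $F(\ph)\ge\ph+2\delta-1$ and $F(0)<0$. The translation number of $F$ thus lies in $(-\frac13,0]$. So the eigenvalues of $u_1$ have arguments in $(-\frac\pi3,\frac\pi3)$, which gives the bound on the trace.
\end{proof}

Write $\cT=\langle\cC,\cT'\rangle$, and let $N\colon\cC\to\cT'$ be the left projection. Put $\rho'=S_{\cT'}^{-1}[2]$ and $\xi=Np$, and let $\omega$ denote the twist by $\omega_C$. The description of mutations by Serre functors \cite{BK} gives triangles
\begin{equation}\label{eq:triangles}
E\to NE\to\rho\,\omega E,\qquad\Pi F\to F\to\rho^{-1}\rho'F\qquad(E\in\cC,\ F\in\cT').
\end{equation}
Hence $u_1=(\Pi N-1)\omega^{-1}$ and $u_2=u_1^2+\Pi\rho'N\omega^{-1}$. Using $\rk=-\chi(p,-)$ and the Cayley--Hamilton theorem, we obtain
\begin{equation}\label{eq:ranks}
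\rk(u_1p)=q(\xi),\qquad\rk(u_2p)=\tr(u_1)\,q(\xi)-\chi(\xi,\rho'\xi).
\end{equation}

\begin{lemma}\label{lem:star}
Assume that $\cT'$ is a direct sum of curves $\cC_i$, and put $\kappa=\sum\kappa(\cC,\cC_i)$. Then $\kappa\le2$. If $g\ge2$, then $q(\xi)=0$.
\end{lemma}
\begin{proof}
Let $J((r,d),(r',d'))=rd'-dr'$ and $\nu(r,d)=(0,(1-g)r)$. On $K(\cC)$ we have $\chi(x,y)=J(x,(1+\nu)y)$ and $\omega^{-1}=1+2\nu$. Likewise $\chi(Nx,Ny)=J(x,(\kappa+\nu')y)$, where $\nu'$ is traceless and $J(\nu'x,x)=q(Nx)\ge0$. Put $c=(g-1)q(\xi)=-\tr(\nu\nu')$. Then
\begin{equation}\label{eq:star}
\Pi N=(1-\nu)(\kappa+\nu'),\qquad\tr u_1=2\kappa-2-c.
\end{equation}
If $\cT'$ is a single curve, then $\det\nu'=0$ and $\det u_1=(\kappa-1)^2-c$. On $K(\cC_i)$, the map $\rho'$ is minus the twist by the anticanonical bundle.

If $q(\xi)=0$, then $\Pi Np=\kappa p$ and $\rho'\xi=-\xi$. So $u_1p=(\kappa-1)p$ and $u_2p=(\kappa^2-3\kappa+1)p$, and Lemma~\ref{lem:test}(1) gives $\kappa\le2$.

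Let $q(\xi)>0$. Since $\chi(\xi,\rho'\xi)=3q(\xi)$, Lemma~\ref{lem:test} and \eqref{eq:ranks} give $\tr u_1\in\{2,3\}$. For $g=1$ this means $\kappa=2$. It remains to exclude $g\ge2$, and for this we may assume that $\cT'$ is a single curve. Then $c>0$, and the inequality $(\tr u_1)^2>\det u_1$ leaves
\[
(\kappa,c)=(3,2),\quad(3,1),\quad(4,3).
\]
From the Euler form on $K(\cT)=\mathbb Z^4$ one computes that $\rho$ has characteristic polynomial $(t^2+(2-\kappa)t+1)^2+ct(t-1)^2$. In the three cases this is
\[
t^4-t^2+1,\qquad t^4-t^3+t^2-t+1,\qquad(t-1)(t^3-1).
\]
With $\ph_j$ as above, we have $\ph_{j+1}-\ph_j>\frac13$. Lemma~\ref{lem:test}(2) for $\rho^j\cC$ gives $\ph_{j+2}-\ph_j<1$. In the first case $\rho^6=-1$, so $\ph_6$ is an odd integer in $(2,3)$. In the second $\rho^5=-1$, so $\ph_5$ is an odd integer in $(\frac53,3)$. In the third, $y=\rho^3p-p$ is fixed by $\rho$. If $Z(y)=0$, then $\ph_3$ is an even integer in $(1,2)$. If not, the directions of $Z(\rho^jp)$ converge to that of $Z(y)$, although $\frac13<\ph_{j+1}-\ph_j<1$. Each case is impossible.
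\end{proof}

\subsection{Two and three curves}
\begin{lemma}\label{lem:pair}
Let $\cT=\langle\cC,\cC'\rangle$ be generated by two curves, with weight $\kappa\ne0$.
\begin{enumerate}
\item If $\kappa=1$, then $N$ is an equivalence, and $\cT\simeq D^b(C)\otimes A_2$.
\item If $\kappa=2$, then $\cT\simeq\cB(f)$ for a double cover $f$. Moreover $\rho^2$ preserves $\cC$ and acts on $K(\cC)$ as $-\omega^{-1}u_1$.
\item If $E\in\cC$ is semistable and $q(E)=q(NE)=0$, then $NE$ is semistable.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:star} we have $c=0$. If $\kappa=1$, then $\det u_1=0$, so $\Pi$ vanishes on $\rho\cC$ by Lemma~\ref{lem:proj}. By \eqref{eq:triangles}, $N$ is then fully faithful, and hence an equivalence.

Let $\kappa=2$. Since $c=0$, we can use shifts and autoequivalences of elliptic curves to arrange that $\xi=jp'$, where $j>0$ and $p'$ is the class of a point of $C'$. In the situation of (3), we can also arrange that $E$ is a torsion sheaf. Now $\Pi\xi=2p$ and $u_1p=p$, so \eqref{eq:triangles} gives $\Pi\rho\xi=-\Pi\xi+u_1\Pi\xi=0$. By Lemma~\ref{lem:proj}, $\rho\cC'$ is contained in $\cC^\perp=\rho^{-1}\cC'$, and so equals it. Thus $\rho^2$ preserves $\cC'$ and $\cC$. By Serre duality, $\Pi\rho|_\cC=S_\cC\rho^2[-2]$, which gives the formula in (2). This functor is an autoequivalence fixing $p$, so $\Pi\rho\cO_x$ is a shift of a skyscraper sheaf. Hence
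\[
\hom(N\cO_x,N\cO_x)=\hom(\cO_x,\Pi N\cO_x)\le2.
\]
The phases of all $N\cO_x$ lie in one interval of length less than $1$. After an even shift, we can therefore write $N\cO_x=V\oplus T\oplus V'[1]$. Here $T$ is a torsion sheaf, $V$ and $V'$ are bundles of the same rank, and the slopes of $V'$ are smaller than those of $V$. If $V\ne0$, then $\Ext^1(V,V')\ne0$ by Riemann--Roch, and $N\cO_x$ has at least three independent endomorphisms. So $N\cO_x$ is a torsion sheaf of length $j$. This proves (3).

We have $j\cdot\rk(N\cO_C)=2$. If $j=1$, the kernel of $N$ is a line bundle on the graph of a morphism $f\colon C\to C'$, as in \cite[Corollary 5.23]{Huy}. This morphism has degree $2$, so $\cT\simeq\cB(f)$. If $j=2$, the left adjoint of $N$ sends $p'$ to $p$. By \eqref{eq:triangles}, this adjoint is the left projection for the decomposition $\cT=\langle\cC',\rho\cC\rangle$, up to an equivalence $\cC\simeq\rho\cC$. So the case $j=1$ applies to that decomposition.
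\end{proof}

\begin{lemma}\label{lem:triple}
Let $\cT=\langle\cC,\cC_1,\cC_2\rangle$ be generated by three curves with connected graph. Then $\cT\simeq D^b(C)\otimes A_3$, and the three curves are the products of $D^b(C)$ with the terms of an exceptional sequence.
\end{lemma}
\begin{proof}
Mutations keep the graph connected. Suppose that, after mutations, two of the curves are completely orthogonal. Move the third to the front. By Lemma~\ref{lem:star}, both of its weights are $1$. The claim then follows from Lemma~\ref{lem:pair}(1) and undoing the mutations. So we assume that all weights in all mutated triples are $1$ or $2$, and seek a contradiction.

Write $\cT'=\langle\cC_0,\cC_1\rangle=\langle\cC_1,\cC_2\rangle=\langle\cC_2,\cC_3\rangle$. Let $N_i\colon\cC\to\cC_i$ and $G\colon\cC_1\to\cC_2$ be the left projections, with weights $\kappa_i$ and $\kappa$. Decomposing $NE$, and then projecting to $\cC_2$, gives triangles
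\begin{equation}\label{eq:three}
N'E\to NE\to N_1E,\qquad N'E\to N_2E\to GN_1E.
\end{equation}
Here $N'$ is $N_0$ followed by the mutation equivalence $\cC_0\simeq\cC_2$, so $\det N'=\kappa_0$.

\emph{Step 1: if $y\ne0$ and $q(N_1y)=q(N_2y)=0$, then $GN_1y$ and $N_2y$ are linearly independent.}
If $GN_1y=\lambda N_2y$, then $\lambda$ is a real root of
\[
\det(\lambda N_2-GN_1)=\kappa_2\lambda^2-(\kappa_2+\kappa\kappa_1-\kappa_0)\lambda+\kappa\kappa_1.
\]
With all weights in $\{1,2\}$, this forces $\kappa_0=\kappa_2=1$ and $\kappa=\kappa_1=\lambda=2$. For $z\in K(\cC_1)$ we then get
\[
\chi(y,Gz-z)=\tfrac12\chi(GN_1y,Gz)-\chi(N_1y,z)=0.
\]
The classes $Gz-z$ make up $K(\cC_3)$, so $\kappa_3=0$, contrary to our assumption.

\emph{Step 2: choice of the triple.}
Mutations permute the genera of the curves. If two of them had genus at least $2$, we could take these to be $\cC$ and $\cC_2$. By Lemma~\ref{lem:star}, we would have $q(N_ip)=0$ for all $i$. Then $N_2p$ and $N'p$ would both be multiples of the class of a point, contradicting Step 1.

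We may therefore assume that $\cC$ and $\cC_2$ are elliptic, and that either $\kappa=2$ or all weights are $1$. Indeed, a curve of higher genus can be put in the middle, and then $\kappa=2$ by Lemma~\ref{lem:pair}(1). If all three curves are elliptic and some pair in a mutated triple has weight $2$, we move the third curve to the front.

\emph{Step 3: we may assume $q(\xi)>0$.}
Choose the identification $\cC\simeq D^b(C)$ so that $N_1p$ is a multiple of the class of a point. By Lemma~\ref{lem:pair}(3), the objects $N'\cO_x$, $N_2\cO_x$ and $GN_1\cO_x$ are semistable. By Step 1, the last two have independent classes. So the map $N_2\cO_x\to GN_1\cO_x$ in \eqref{eq:three} is nonzero. On an elliptic curve this implies $\chi(N_2p,GN_1p)>0$. Expanding $\xi=N'p+N_1p$ shows that this number is $q(\xi)$. By Lemma~\ref{lem:test}(2), it follows that $\tr u_1\ge2$.

\emph{Step 4: the contradiction.}
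Suppose that all weights are $1$, so that all three curves are elliptic. We have
\[
\chi(Nx,Ny)=J(N_1x,N_1y)+J(N'x,N'y)+J(GN_1x,N'y).
\]
Therefore $\tr(\Pi N)=2\kappa_1+2\kappa_0+(\kappa_2-\kappa\kappa_1-\kappa_0)=3$. This gives $\tr u_1=1$, a contradiction.

Suppose that $\kappa=2$. Apply Lemma~\ref{lem:pair}(2) and \eqref{eq:star} to the pairs $(\cC_1,\cC_2)$ and $(\cC_2,\cC_3)$, which both have weight $2$. We find that $\rho'^2N_1p=-N_1p$, and that $\rho'^2=-1-\nu'$ on $K(\cC_2)$, where $\chi(\nu'y,y)\ge0$. Hence
\[
\chi(\xi,\rho'\xi)=\chi(\rho'^2\xi,\xi)=q(\xi)-\chi(\nu'N'p,N'p)\le q(\xi).
\]
By \eqref{eq:ranks}, both $u_1p$ and $u_2p$ have positive rank. This contradicts Lemma~\ref{lem:test}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
We use induction on the number $n$ of curves. The cases $n\le3$ are covered above. For $n\ge4$, choose a curve whose removal leaves the graph connected, and mutate it to the front. Then $\cT=\langle\cC,\cT'\rangle$ with $\cT'\simeq D^b(C)\otimes A_{n-1}$ for some curve $C$.

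Up to shift, the indecomposable objects of $D^b(A_{n-1})$ correspond to the chords $ij$ of an $n$-gon, sides included. They give curves $\cC_{ij}\subset\cT'$. The three curves of a triangle lie in a copy of $D^b(C)\otimes A_2$ generated by any two of them. In $D^b(A_3)$, the complex $\RHom$ between two indecomposable objects has total dimension at most $1$. So by Lemma~\ref{lem:triple}, the weights of $\cC$ with these three curves are $0,0,0$, or $0,1,1$ in some order.

Thus the condition $\kappa(\cC,\cC_{ij})=0$ defines an equivalence relation $i\sim j$ on the vertices, with at most two classes. By connectedness there are exactly two. They are arcs, since the thick subcategory generated by two crossing chords contains all chords between their endpoints. The chords with $i\sim j$ therefore generate a subcategory of $D^b(A_{n-1})$ of rank $n-2$. Its left orthogonal is generated by one indecomposable object $F$. The functor $N$ takes values in the curve $D^b(C)\otimes F$ and has weight $1$, so it is an equivalence onto that curve. Up to shift, $F$ is projective for some orientation of $A_{n-1}$. Hence $\cT\simeq D^b(C)\otimes Q$, where the tree $Q$ is obtained by attaching one vertex to $A_{n-1}$.

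If $Q$ is not of type $A_4$, it contains a subquiver $Q'$ of type $D_4$ or $A_5$. The Serre functor of $D^b(Q')$ satisfies $S^6=[4]$. So in $D^b(C)\otimes Q'$ we have $\rho^6E\cong E[2]$ whenever $E$ is the product of $\cO_x$ with an indecomposable object. By \eqref{eq:rho} this gives $6\delta\le2$, a contradiction.
\end{proof}

\section{Reconstruction of non-commutative curves}\label{sec:main}
We now combine the previous two sections.

\begin{theorem}\label{thm:main}
Let $\cD$ be a connected, non-rational, geometric non-commutative scheme with $\inf_{\sigma\in\Stab_{\mathcal N,d}(\cD)}\gldim(\sigma)<\frac53$. Then there is a smooth projective curve $C$ of genus at least $1$ such that either
\begin{enumerate}
\item $\cD\simeq D^b(C)\otimes A_n$ with $1\le n\le4$, or
\item $\cD\simeq\cB(f)$ for a double cover $f\colon C'\to C$.
\end{enumerate}
The infimum is at least $2-\frac2{n+1}$ in case (1) and at least $\frac32$ in case (2).
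\end{theorem}
\begin{proof}
Take any $\sigma$ with $\delta=2-\gldim(\sigma)>\frac13$. By Proposition~\ref{prop:sod}, $\cD$ is generated by a semi-orthogonal sequence of curves. Its graph is connected because $\cD$ is, so Proposition~\ref{prop:glue} gives the classification.

In case (1), a skyscraper sheaf $E$ of one of the curves satisfies $\rho^{n+1}E\cong E[2]$. So $(n+1)\delta\le2$ by \eqref{eq:rho}. In case (2) we found $u_1p=p$, and the proof of Lemma~\ref{lem:test} gives $2\delta\le\ph_2\le1$.
\end{proof}

The lower bounds are $1,\frac43,\frac32,\frac85$ for $A_1,\dots,A_4$. So only $D^b(C)$ remains in the range of \cite[Theorem 5.1]{Sung}, and the list also shortens below $\frac32$.

\begin{corollary}
If the infimum in Theorem~\ref{thm:main} is less than $\frac32$, then $\cD$ is the derived category of coherent sheaves, or of holomorphic triples, on a curve of positive genus.
\end{corollary}

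\begin{rem}\label{rem:sharp}
The bound $\frac53$ is optimal. Let $\cD$ be the Kuznetsov component of a smooth complex cubic threefold. It satisfies $S^3=[5]$, and its Euler form on $K(\cD)=\mathbb Z^2$ has matrix $\left(\begin{smallmatrix}-1&-1\\0&-1\end{smallmatrix}\right)$ \cite{BMMS}. It carries Serre-invariant stability conditions with proper moduli spaces \cite{BLMS,BLMNPS,PY}. The form is negative definite and has no orthogonal splitting, so $\cD$ is non-rational and connected. After acting by $\widetilde{GL}{}_2^+(\mathbb R)$, the Serre functor raises all phases by $\frac53$, and then $\gldim(\sigma)=\frac53$. But $\cD$ is not on our list, since each listed category has a nonzero class $p$ with $\chi(p,p)=0$.
\end{rem}

\end{document}
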